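\documentclass[12pt, draftclsnofoot, onecolumn, romanappendices]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Prob}{\mathsf{P}}
\newcommand{\ind}{\mathbb{I}}
\newcommand{\rcus}{RCU\textsubscript{s}}
\allowdisplaybreaks

\begin{document}
\title{A Short Proof of the Uniform Saddlepoint Expansions for
Short-Packet Wireless Communications}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lancho, \"Ostman, Durisi, Koch, and Vazquez-Vilar obtained saddlepoint
expansions for nonlattice sums with error terms that are uniform in the
saddlepoint and in the underlying distribution. They used them to approximate
converse and achievability bounds for Rayleigh block-fading channels. This
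paper gives a short, self-contained proof of these expansions. The proof rests
on the Fourier transform of a two-sided exponential and needs neither Esseen's
smoothing inequality nor an Edgeworth expansion of distribution functions. One
of the original hypotheses turns out to be redundant. We also correct two
points on which the original statements are false as printed.
\end{abstract}

\section{Introduction}
When packets are short, capacity says little about the rates that can be
achieved at a given reliability. Nonasymptotic bounds, such as the
meta-converse (MC) bound \cite{PPV} and the random coding union bound with
parameter $s$ (\rcus{}) \cite{MG}, are far more informative. They involve tail
probabilities of sums of independent and identically distributed (i.i.d.)
random variables, which are expensive to compute. Saddlepoint expansions
replace these probabilities by single-letter expressions. Since the rate, the
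SNR, and the parameter $s$ may all vary with the blocklength, one wants error
terms that are uniform in these quantities.

\subsection{State of the Art}
Lancho \emph{et al.} \cite[Prop.~1]{Lancho} established such uniform
expansions for nonlattice families of distributions.\footnote{Statement numbers
in \cite{Lancho} refer to the arXiv version.} Their proposition is the result
that we reprove. The literature offers two routes to results of this kind.

\begin{enumerate}
\item \textbf{Tilting and smoothing}: One tilts the distribution exponentially,
approximates the distribution function of the tilted sum, and integrates by
parts \cite{BR}, \cite[Ch.~XVI]{Feller}; see also \cite{Hoglund}. Scarlett
\emph{et al.} \cite{Scarlett} treated the \rcus{} bound in this way, and
\cite{Lancho} follows the same route. The Berry--Esseen theorem yields an error
of order $1/\sqrt n$ \cite{Anade}. For an error $o(1/\sqrt n)$, one uses
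Esseen's one-term Edgeworth expansion, which rests on his smoothing inequality
\cite{Esseen45}. The recent uniform expansion of He and Cheng
\cite[Lemma~4.2]{HeCheng} also relies on this inequality. Streamlined proofs of
the inequality appear in \cite{Debruyne,Vershynin}.

\item \textbf{Direct inversion}: One writes the probability as an inverse
Fourier or Laplace transform. This was done for random-coding bounds in
\cite{MSDG,FMG} and for local limit theorems in \cite{Borovkov}. The obstacle is
the contribution of high frequencies. In the nonlattice case, \cite{FMG} and
\cite{Borovkov} assume that the distribution is \emph{strongly} nonlattice,
i.e., that its characteristic function stays away from one in modulus at
infinity. This assumption is not available in \cite[Prop.~1]{Lancho}.
\end{enumerate}

\subsection{Contributions}
We show that direct inversion works under the hypotheses of \cite{Lancho}. The
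proof is built on three observations.
\begin{enumerate}
\item After tilting, the \rcus{} bound is the expectation of a two-sided
exponential, whose Fourier transform is integrable. We expand this expectation
first. The expansion needed for the MC bound then follows from a pointwise
inequality.
\item The high-frequency part of the inversion integral bounds itself, because
$\E[e^{-A|D|}]$ is nonincreasing in $A$ for every random variable $D$. This
takes the place of the smoothing inequality.
\item A single application of the Cauchy--Schwarz inequality shows that the
tilted family is nonlattice and has variance bounded away from zero. This
replaces two appendices of \cite{Lancho} and removes one hypothesis.
\end{enumerate}
Tilting and the Taylor estimate at low frequencies are textbook steps
\cite[Ch.~XVI]{Feller}. The two-sided exponential appears in
\cite{Scarlett,Lancho}, where its halves are treated separately, and inversion
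of random-coding bounds appears in \cite{MSDG,FMG}. Measuring concentration by
weighted integrals of a squared characteristic function is a classical idea
\cite{Kunisawa,Esseen68}. We have not seen it used as in the second observation.

Our statements depart from those of \cite{Lancho} in two places, where the
printed versions are false. First, Part~2 of \cite[Prop.~1]{Lancho} needs the
saddlepoint to be at most one; we prove the correct expansion for larger
saddlepoints as well. Second, the term $\hat K$ in
\cite[Cor.~2 and Th.~3]{Lancho} needs an absolute value.

Sections~\ref{sec:model} and~\ref{sec:prelim} recall the channel and the
bounds. Section~\ref{sec:saddle} states the general expansions, and
Section~\ref{sec:fading} applies them to the channel.
Section~\ref{sec:discussion} compares the proofs and gives the counterexamples,
and Section~\ref{sec:conclusions} concludes. The proof of the main result is in
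the Appendix and can be read directly after Section~\ref{sec:saddle}.

\section{System Model}\label{sec:model}
As in \cite{Lancho}, a codeword spans $L$ coherence intervals of a fixed length
$T\ge2$, and
\begin{equation}
\mathbf Y_\ell=H_\ell\mathbf X_\ell+\mathbf W_\ell,\qquad \ell=1,\dots,L.
\end{equation}
The fading coefficients $H_\ell$ and the entries of the noise vectors
$\mathbf W_\ell\in\mathbb C^T$ are i.i.d.\ $\mathcal{CN}(0,1)$, independent of
the input, and unknown at both terminals. Every codeword satisfies
$\|\mathbf X_\ell\|^2=T\rho$ for all $\ell$. We write $\epsilon^*(L,T,R,\rho)$
for the smallest average error probability of a code with
$\lceil e^{LTR}\rceil$ codewords. Logarithms are natural.

\section{Preliminaries and Nonasymptotic Bounds}\label{sec:prelim}
\subsection{Preliminaries}
Let $\tilde{\mathbf X}$ be uniformly distributed on the sphere
$\|\mathbf x\|^2=T\rho$, and let $\mathrm p(\mathbf y|\mathbf x)$ be the channel
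density in one coherence interval. For $s>0$, the generalized information
density is
\begin{equation}
i_s(\mathbf x;\mathbf y)\triangleq
\log\frac{\mathrm p(\mathbf y|\mathbf x)^s}
{\E[\mathrm p(\mathbf y|\tilde{\mathbf X})^s]}.
\end{equation}
Set $\beta\triangleq T\rho/(1+T\rho)$ and
$\mathbf u\triangleq\mathbf x/\|\mathbf x\|$. Up to a factor that depends only
on $\mathbf y$, the function $\mathrm p(\mathbf y|\mathbf x)^s$ equals
$\exp\{-s\beta(\|\mathbf y\|^2-|\mathbf y^H\mathbf u|^2)\}$. For a uniformly
distributed direction $\mathbf u$, the variable
$1-|\mathbf y^H\mathbf u|^2/\|\mathbf y\|^2$ has density $(T-1)v^{T-2}$ on
$[0,1]$. For a fixed input, $|\mathbf Y^H\mathbf u|^2=(1+T\rho)\Upsilon_1$ and
$\|\mathbf Y\|^2-|\mathbf Y^H\mathbf u|^2=\Upsilon_2$, where
$\Upsilon_1\sim\mathrm{Gamma}(1,1)$ and $\Upsilon_2\sim\mathrm{Gamma}(T-1,1)$
are independent. Hence, for every admissible input, $i_s(\mathbf x;\mathbf Y)$
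is distributed as
\begin{equation}\label{eq:is}
i_s\triangleq-s\beta\Upsilon_2-\log G(sT\rho\Upsilon_1+s\beta\Upsilon_2),
\qquad G(x)\triangleq(T-1)\int_0^1e^{-xv}v^{T-2}\,dv.
\end{equation}
We let $I_s(\rho)\triangleq\E[i_s]$ and denote by $Z_1,Z_2,\dots$ i.i.d.\ copies
of $I_s(\rho)-i_s$.

\subsection{Nonasymptotic Bounds}
Let $U$ be uniform on $[0,1]$ and independent of all other random variables.
The \rcus{} bound \cite[Th.~1]{MG} gives, for every $s>0$,
\begin{equation}\label{eq:rcus}
\epsilon^*(L,T,R,\rho)\le
\Prob\Biggl[\sum_{\ell=1}^LZ_\ell\ge LI_s(\rho)-LTR+\log U\Biggr].
\end{equation}
Next, let
$\mu(s)\triangleq\int\E[\mathrm p(\mathbf y|\tilde{\mathbf X})^s]^{1/s}\,d\mathbf y$
and $J_s(\rho)\triangleq\log\mu(s)+I_s(\rho)/s$. The MC bound
\cite[Th.~28 and Eq.~(102)]{PPV}, with the auxiliary output density
$\E[\mathrm p(\mathbf y|\tilde{\mathbf X})^s]^{1/s}/\mu(s)$ in each interval,
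gives, for every $s>0$ and $\xi>0$,
\begin{equation}\label{eq:mc}
\epsilon^*(L,T,R,\rho)\ge
\Prob\Biggl[\sum_{\ell=1}^LZ_\ell\ge sLJ_s(\rho)-s\log\xi\Biggr]-\xi e^{-LTR}.
\end{equation}
These are the two bounds expanded in \cite{Lancho}.

\section{Saddlepoint Expansion}\label{sec:saddle}
In this section, $Z_{1,\theta},Z_{2,\theta},\dots$ are arbitrary i.i.d., real,
zero-mean random variables whose law is indexed by $\theta\in\Theta$. With
$\imath\triangleq\sqrt{-1}$, let
\begin{equation}
m_\theta(\zeta)\triangleq\E[e^{\zeta Z_{1,\theta}}],\qquad
\psi_\theta(\zeta)\triangleq\log m_\theta(\zeta),\qquad
\varphi_\theta(t)\triangleq\E[e^{\imath tZ_{1,\theta}}].
\end{equation}
Following \cite{Lancho}, we call the family \emph{nonlattice} if
\begin{equation}\label{eq:nonlattice}
\sup_{\theta\in\Theta}|\varphi_\theta(t)|<1\quad\text{for every }t\neq0.
\end{equation}
Let $Q$ be the standard Gaussian tail function. Given $\theta$, $\tau$, and $n$,
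put $v\triangleq n\psi_\theta''(\tau)$ and
\begin{subequations}
\begin{align}
\Psi(u)&\triangleq e^{u^2v/2}Q(u\sqrt v)\\
K(u)&\triangleq\frac{\psi_\theta'''(\tau)}{6\psi_\theta''(\tau)^{3/2}}
\left(-\frac1{\sqrt{2\pi}}+\frac{u^2v}{\sqrt{2\pi}}-u^3v^{3/2}\Psi(u)\right).
\label{eq:K}
\end{align}
\end{subequations}
These are the functions $\Psi_\theta(u,\tau)$ and $K_\theta(u,\tau,n)$ of
\cite{Lancho}.

\begin{proposition}\label{pr:main}
Suppose that the family is nonlattice and that, for some $\zeta_0>0$,
\begin{equation}\label{eq:moment}
\sup_{\theta\in\Theta,\,|\zeta|<\zeta_0}m_\theta^{(4)}(\zeta)<\infty.
\end{equation}
Then $\inf_{\theta\in\Theta,\,|\zeta|<\zeta_0}\psi_\theta''(\zeta)>0$.
Furthermore, for $\tau\in[0,\zeta_0)$ and $\gamma=n\psi_\theta'(\tau)$, the
following expansions hold, with $o(1/\sqrt n)$ terms that are uniform in $\tau$
and $\theta$.

\emph{Part 1}: For every such $\tau$,
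\begin{equation}\label{eq:part1}
\Prob\Biggl[\sum_{\ell=1}^nZ_{\ell,\theta}\ge\gamma\Biggr]
=e^{n[\psi_\theta(\tau)-\tau\psi_\theta'(\tau)]}
\left[\Psi(\tau)+\frac{K(\tau)}{\sqrt n}+o\Bigl(\frac1{\sqrt n}\Bigr)\right].
\end{equation}

\emph{Part 2}: If $\tau\le1$, then
\begin{multline}\label{eq:part2}
\Prob\Biggl[\sum_{\ell=1}^nZ_{\ell,\theta}\ge\gamma+\log U\Biggr]\\
=e^{n[\psi_\theta(\tau)-\tau\psi_\theta'(\tau)]}
\left[\Psi(\tau)+\Psi(1-\tau)+\frac{K(\tau)-K(1-\tau)}{\sqrt n}
+o\Bigl(\frac1{\sqrt n}\Bigr)\right].
\end{multline}

\emph{Part 3}: If $\tau>1$, then
\begin{multline}\label{eq:part3}
\Prob\Biggl[\sum_{\ell=1}^nZ_{\ell,\theta}\ge\gamma+\log U\Biggr]
=e^{n\psi_\theta(1)-\gamma}\\
+e^{n[\psi_\theta(\tau)-\tau\psi_\theta'(\tau)]}
\left[\Psi(\tau)-\Psi(\tau-1)+\frac{K(\tau)-K(\tau-1)}{\sqrt n}
+o\Bigl(\frac1{\sqrt n}\Bigr)\right].
\end{multline}
\end{proposition}
\begin{IEEEproof}
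See the Appendix.
\end{IEEEproof}

\begin{remark}
In \cite[Prop.~1]{Lancho}, the lower bound on $\psi_\theta''$ is a hypothesis,
and \eqref{eq:part2} is asserted for $\tau>1$ too. That assertion is false
(Section~\ref{sec:counter}), and Part~3 replaces it. The extra term in
\eqref{eq:part3} reflects the familiar behavior of random-coding bounds below
the critical rate; cf.\ \cite{MSDG}.
\end{remark}

The correction term in Part~2 admits a simple bound.

\begin{corollary}\label{co:K}
Under the hypotheses of Part~2, $|K(\tau)-K(1-\tau)|\le|\hat K|$, where
\begin{equation}
\hat K\triangleq\frac1{\sqrt{2\pi}}\,
\frac{\psi_\theta'''(\tau)}{6\psi_\theta''(\tau)^{3/2}}.
\end{equation}
Thus, replacing $K(\tau)-K(1-\tau)$ by $|\hat K|$ turns \eqref{eq:part2} into an
upper bound.
\end{corollary}
\begin{IEEEproof}
We have $K(u)=-\hat K\,r(u\sqrt v)$ with
$r(x)\triangleq1-x^2+x^3\sqrt{2\pi}\,e^{x^2/2}Q(x)$. The standard inequalities
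$x^{-1}-x^{-3}\le\sqrt{2\pi}\,e^{x^2/2}Q(x)\le x^{-1}$, $x>0$, show that
$0\le r\le1$ on $[0,\infty)$.
\end{IEEEproof}

When $\psi_\theta'''(\tau)\ge0$, this is \cite[Cor.~2]{Lancho}, without the
requirement that $\tau$ stay away from one.

\section{Saddlepoint Expansions of \rcus{} and MC Bounds}\label{sec:fading}
We return to the fading channel and take $\theta=(\rho,s)$, $n=L$, and
$Z_{\ell,\theta}=Z_\ell$. Fix $0<\underline\rho<\overline\rho<\infty$ and
$0<\underline s<\overline s<\infty$, let
$\overline\beta\triangleq T\overline\rho/(1+T\overline\rho)$, and fix
$0<\overline\tau<1/(\overline s\overline\beta)$. Define
\begin{equation}
\Theta\triangleq[\underline\rho,\overline\rho]\times[\underline s,\overline s],
\qquad\mathcal S\triangleq[0,\overline\tau]\times\Theta.
\end{equation}
Every parameter set considered in \cite[Sec.~V]{Lancho} is contained in a set of
this form.

\begin{theorem}[Saddlepoint Expansion \rcus{}]\label{th:rcus}
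Let $(\tau,\rho,s)\in\mathcal S$ and $R=(I_s(\rho)-\psi_{\rho,s}'(\tau))/T$. The
right-hand side of \eqref{eq:rcus} is given by \eqref{eq:part2} if $\tau\le1$,
and by \eqref{eq:part3} if $\tau>1$. In particular, for $\tau\le1$,
\begin{equation}\label{eq:th_rcus}
\epsilon^*(L,T,R,\rho)\le e^{L[\psi_{\rho,s}(\tau)-\tau\psi_{\rho,s}'(\tau)]}
\left[\Psi(\tau)+\Psi(1-\tau)+\frac{|\hat K|}{\sqrt L}
+o\Bigl(\frac1{\sqrt L}\Bigr)\right].
\end{equation}
The $o(1/\sqrt L)$ terms are uniform on $\mathcal S$.
\end{theorem}
\begin{IEEEproof}
At this rate, the threshold in \eqref{eq:rcus} is
$L\psi_{\rho,s}'(\tau)+\log U$. So it suffices to verify the hypotheses of
Proposition~\ref{pr:main} for some
$\zeta_0\in(\overline\tau,1/(\overline s\overline\beta))$.

Restricting the integral in \eqref{eq:is} to $v\le1/(1+x)$ shows that
$e^{-1}(1+x)^{1-T}\le G(x)\le1$. Hence there is a constant $C$ such that,
throughout $\Theta$,
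\begin{equation}
|i_s|\le W\triangleq\overline s\overline\beta\,\Upsilon_2
+C\log(2+\Upsilon_1+\Upsilon_2).
\end{equation}
Since $\zeta_0\overline s\overline\beta<1$, we have
$\E[W^4e^{\zeta_0W}]<\infty$. As $|I_s(\rho)-i_s|\le W+\E[W]$, this gives
\eqref{eq:moment}.

For fixed $\Upsilon_2$, the variable $i_s$ is strictly increasing in
$\Upsilon_1$. It therefore has no atoms, so $|\E[e^{\imath ti_s}]|<1$ for
$t\neq0$. By dominated convergence, this modulus is continuous in $(\rho,s)$.
Since $\Theta$ is compact, \eqref{eq:nonlattice} follows.
\end{IEEEproof}

\begin{theorem}[Saddlepoint Expansion MC]\label{th:mc}
For all $R$ and $(\tau,\rho,s)\in\mathcal S$,
\begin{multline}
\epsilon^*(L,T,R,\rho)\ge
e^{L[\psi_{\rho,s}(\tau)-\tau\psi_{\rho,s}'(\tau)]}
\left[\Psi(\tau)+\frac{K(\tau)}{\sqrt L}+o\Bigl(\frac1{\sqrt L}\Bigr)\right]\\
-e^{L[J_s(\rho)-\psi_{\rho,s}'(\tau)/s-TR]}
\end{multline}
where the $o(1/\sqrt L)$ term is uniform on $\mathcal S$.
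\end{theorem}
\begin{IEEEproof}
The hypotheses of Proposition~\ref{pr:main} were verified above. Choose
$\log\xi=LJ_s(\rho)-L\psi_{\rho,s}'(\tau)/s$ in \eqref{eq:mc} and apply Part~1.
\end{IEEEproof}

\section{Discussion}\label{sec:discussion}
\subsection{Comparison With Earlier Proofs}
The proof in \cite{Lancho} quotes the smoothing inequality, derives from it a
uniform Edgeworth expansion of distribution functions (Lemma~5 there), and
integrates this expansion by parts. Two further truncation arguments show that
tilting preserves the nonlattice property (Lemma~6) and the lower bound on the
variance (Lemma~7). The hypotheses for the fading channel are partly quoted from
a thesis.

Here, the only tool beyond elementary inequalities is Fourier inversion for
integrable functions. Lemmas~6 and~7 are both replaced by \eqref{eq:cs}, which
is also uniform in $\tau$. The smoothing inequality, with its band-limited
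kernel and its analysis of a near-extremal point of the discrepancy, is replaced
by \eqref{eq:self} and \eqref{eq:sandwich}. These two steps use the same
function $e^{-A|y|}$ that the \rcus{} bound itself suggests. They would
therefore remain a saving even if the uniformity in the classical proof were
handled more economically, for instance by passing to subsequences.

\subsection{Why the Two Corrections Are Necessary}\label{sec:counter}
The following examples are not used in any proof.

\emph{The range of $\tau$}: Let $Z_{1,\theta}=(\Upsilon_1-1)/3$, $\zeta_0=2$, and
$\tau=3/2$. All hypotheses of \cite[Prop.~1]{Lancho} hold, and
$\psi_\theta'''(\tau)>0$. By \eqref{eq:K}, the bracket in \eqref{eq:part2}
equals
\begin{equation}
\Psi(1-\tau)\left[1-\frac n6(\tau-1)^3\psi_\theta'''(\tau)\right]+O(\sqrt n).
\end{equation}
Since $\Psi(1-\tau)$ grows exponentially in $n$, this is eventually negative. So
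\eqref{eq:part2} fails for $\tau>1$.

\emph{The sign of $\hat K$}: In \cite[Cor.~2 and Th.~3]{Lancho}, the upper bound
is stated with $\hat K$ in place of $|\hat K|$. For fixed $\tau\in(0,1)$, the
bracket in \eqref{eq:th_rcus} would then be at most
\begin{equation}\label{eq:negative}
\frac1{\sqrt{2\pi L\psi_{\rho,s}''(\tau)}}
\left[\frac1\tau+\frac1{1-\tau}
+\frac{\psi_{\rho,s}'''(\tau)}{6\psi_{\rho,s}''(\tau)}\right]
+o\Bigl(\frac1{\sqrt L}\Bigr).
\end{equation}
We show that this can be negative at a positive rate. Take $T=3$ and $s=1$, so
that $G(x)=2x^{-2}(1-(1+x)e^{-x})$. The variables $y=\beta\Upsilon_2$ and
$x=3\rho\Upsilon_1+y$ have a joint density proportional to
$ye^{-y}e^{-x/(3\rho)}$ on $0<y<x$. By \eqref{eq:is}, $\E[e^{-\tau i_1}]$ is thus
a constant multiple of
\begin{equation}
\Phi_\rho(\tau)\triangleq\int_0^\infty e^{-x/(3\rho)}G(x)^\tau
\int_0^xye^{-(1-\tau)y}\,dy\,dx.
\end{equation}
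The first three derivatives of $\log\Phi_\rho$ are $-3R$, $\psi_{\rho,1}''$, and
$\psi_{\rho,1}'''$. For $1/2<\tau<1$, they converge to those of
$\log\Phi_\infty$ as $\rho\to\infty$, by dominated convergence.

When $\rho=\infty$, the outer integrand is
$2^\tau(1-\tau)^{-2}x^{-2\tau}+O(e^{-x/4})$ for $x\ge1$, uniformly for complex
$\tau$ near $1/2$. Hence $\Phi_\infty$ has a simple pole at $1/2$. As
$\delta\triangleq\tau-1/2$ decreases to zero, the three derivatives are
therefore asymptotic to $-\delta^{-1}$, $\delta^{-2}$, and $-2\delta^{-3}$.
Choosing $\delta$ small and then $\rho$ large makes $R$ positive and the bracket
in \eqref{eq:negative} negative. The bound with $\hat K$ would then give
$\epsilon^*<0$ for large $L$.

\section{Summary and Conclusions}\label{sec:conclusions}
The uniform saddlepoint expansions of \cite{Lancho} follow from Fourier
inversion of a two-sided exponential. The same function controls the high
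frequencies and handles the discontinuity in the ordinary tail probability. The
argument needs only the nonlattice condition and the moment condition, and both
can be checked in a few lines for the Rayleigh block-fading channel.

\appendix[Proof of Proposition~\ref{pr:main}]
We drop the subscript $\theta$ and assume $n\ge2$. The letter $C$ denotes
positive constants that depend only on the family and on $\zeta_0$. The
constants $C_A$ and $c_A$ may also depend on $A$. Integrals without limits
extend over $\mathbb R$.

\subsection{Tilting}
For $|\tau|<\zeta_0$, let $V_1,V_2,\dots$ be i.i.d., distributed as
$Z_1-\psi'(\tau)$ under the probability measure with density
$e^{\tau Z_1}/m(\tau)$. They have mean zero, variance
$\sigma^2\triangleq\psi''(\tau)$, and third moment $\kappa\triangleq\psi'''(\tau)$.
Let $\phi$ be their characteristic function, and let
$S\triangleq V_1+\dots+V_n$. For $\gamma=n\psi'(\tau)$ and every measurable
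$h\ge0$,
\begin{equation}\label{eq:tilt}
\E\Biggl[h\Biggl(\sum_{\ell=1}^nZ_\ell-\gamma\Biggr)\Biggr]
=e^{n[\psi(\tau)-\tau\psi'(\tau)]}\,\E\bigl[h(S)e^{-\tau S}\bigr].
\end{equation}
Jensen's inequality gives $m(\tau)\ge1$. Splitting according to whether
$|Z_1|\le1$ gives $m(\tau)\le e^{\zeta_0}+m^{(4)}(\tau)\le C$. Moreover,
$\E[V_1^4]\le16\,m^{(4)}(\tau)/m(\tau)\le C$, so $\sigma^2$ and $|\kappa|$ are
bounded as well.

We claim that for every $A>0$ there is a $c_A>0$ such that
\begin{equation}\label{eq:gauss}
\sigma^2\ge2c_A\qquad\text{and}\qquad|\phi(t)|\le e^{-c_At^2},\quad|t|\le A.
\end{equation}
To see this, put $D\triangleq V_1-V_2$ and
\begin{equation}
w(t)\triangleq\E\left[D^2\int_0^1(1-u)\cos(utD)\,du\right],
\qquad\text{so that}\quad t^2w(t)=1-|\phi(t)|^2.
\end{equation}
Then $w(t)\le w(0)=\sigma^2$ and $|w'(t)|\le\E[|D|^3]\le C$. With
$\eta\triangleq1-\cos(t(Z_1-Z_2))\in[0,2]$, the Cauchy--Schwarz inequality
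yields
\begin{align}
\bigl(1-|\varphi(t)|^2\bigr)^2=\E[\eta]^2
&\le\E\bigl[\eta e^{\tau(Z_1+Z_2)}\bigr]\,\E\bigl[\eta e^{-\tau(Z_1+Z_2)}\bigr]
\nonumber\\
&\le m(\tau)^2t^2w(t)\cdot2m(-\tau)^2\le Ct^2w(t).\label{eq:cs}
\end{align}
The function $\underline w\triangleq\inf_{\theta,\tau}w$ is Lipschitz
continuous. It is positive for $t\neq0$ by \eqref{eq:nonlattice} and
\eqref{eq:cs}, and $\underline w(0)\ge\underline w(1)>0$. Since
$|\phi(t)|\le e^{-t^2w(t)/2}$, the claim holds with
$2c_A\triangleq\min_{|t|\le A}\underline w(t)$. In particular, $\psi''$ is
bounded away from zero.

\subsection{The Test Functions and the Main Term}
For $a,b\ge0$, define
\begin{equation}
f_{a,\infty}(y)\triangleq e^{-ay}\,\ind\{y\ge0\},\qquad
f_{a,b}(y)\triangleq f_{a,\infty}(y)+e^{by}\,\ind\{y<0\}.
\end{equation}
If $a,b>0$, Fourier inversion gives
\begin{equation}\label{eq:inv}
f_{a,b}(y)=\frac1{2\pi}\int e^{\imath ty}k(t)\,dt,\qquad
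k(t)\triangleq\frac1{a+\imath t}+\frac1{b-\imath t}
=\frac{a+b}{(a+\imath t)(b-\imath t)}.
\end{equation}
The two forms of $k$ show that $|k(t)|\le2/|t|$ and $|k(t)|\le(a+b)/t^2$.

Let $\mathfrak n$ be the zero-mean Gaussian density with variance $v=n\sigma^2$,
and put
\begin{equation}
g\triangleq\mathfrak n-\frac{n\kappa}6\mathfrak n''',\qquad
\chi(t)\triangleq\int e^{\imath ty}g(y)\,dy
=e^{-n\sigma^2t^2/2}\Bigl(1+\frac{n\kappa}6(\imath t)^3\Bigr).
\end{equation}
As $\sigma^2\ge1/C$ and $|\kappa|\le C$,
\begin{equation}\label{eq:gsup}
2\pi\sup_y|g(y)|\le\int|\chi(t)|\,dt\le\frac C{\sqrt n}.
\end{equation}
Completing the square gives $\int_0^\infty e^{-ay}\mathfrak n(y)\,dy=\Psi(a)$.
Three integrations by parts then give
$\int_0^\infty e^{-ay}\mathfrak n'''(y)\,dy=(v^{-1}-a^2)/\sqrt{2\pi v}+a^3\Psi(a)$.
Because $\mathfrak n$ is even and $\mathfrak n'''$ is odd, it follows that
\begin{equation}\label{eq:mainterm}
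\int f_{a,\infty}\,g=\Psi(a)+\frac{K(a)}{\sqrt n},\qquad
\int f_{a,b}\,g=\Psi(a)+\Psi(b)+\frac{K(a)-K(b)}{\sqrt n}.
\end{equation}
It remains to bound the error $\Delta(f)\triangleq\E[f(S)]-\int fg$.

\subsection{Low and High Frequencies}
Fix $A\ge1$, and consider first $|t|\le A$. Let
$z\triangleq-\sigma^2t^2/2+\kappa(\imath t)^3/6$. By Taylor's theorem, both
$\phi(t)$ and $e^z$ are within $C_At^4$ of $1+z$. By \eqref{eq:gauss}, both have
modulus at most $e^{-c_At^2}$. Hence
$|\phi(t)^n-e^{nz}|\le C_Ant^4e^{-(n-1)c_At^2}$. The inequality
$|e^{\imath x}-1-\imath x|\le x^2/2$ gives
$|e^{nz}-\chi(t)|\le Cn^2t^6e^{-nc_At^2}$. Adding these bounds and integrating,
we obtain
\begin{equation}\label{eq:low}
\int_{|t|\le A}\frac{|\phi(t)^n-\chi(t)|}{|t|}\,dt\le\frac{C_A}n.
\end{equation}

For the high frequencies, let $j\triangleq\lfloor n/2\rfloor$, and let $D_j$ be
the sum of $j$ independent copies of $D$. Its characteristic function is
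$|\phi|^{2j}$. By \eqref{eq:inv} with $a=b=A$,
\begin{equation}
B(A)\triangleq\int\frac A{A^2+t^2}\,|\phi(t)|^{2j}\,dt
=\pi\,\E\bigl[e^{-A|D_j|}\bigr]
\end{equation}
which is finite and nonincreasing in $A$. Since $t^{-2}\le2/(A^2+t^2)$ for
$|t|>A$,
\begin{equation}\label{eq:self}
\int_{|t|>A}\frac{|\phi(t)|^{2j}}{t^2}\,dt\le\frac{2B(A)}A\le\frac{2B(1)}A.
\end{equation}
Now split the integral $B(1)$ at $|t|=4$. Using \eqref{eq:gauss} on the inner
part and \eqref{eq:self} on the outer part, we get $B(1)\le C/\sqrt n+B(1)/2$,
and hence $B(1)\le C/\sqrt n$. Together with $|\phi|^n\le|\phi|^{2j}$ and
\eqref{eq:gsup}, this turns \eqref{eq:self} into
\begin{equation}\label{eq:high}
\int_{|t|>A}\frac{|\phi(t)^n-\chi(t)|}{t^2}\,dt\le\frac C{A\sqrt n}.
\end{equation}

\subsection{Proof of Part 2}
For $a,b>0$, Fubini's theorem and \eqref{eq:inv} give
$2\pi\Delta(f_{a,b})=\int k\,(\phi^n-\chi)\,dt$. By the two bounds on $k$,
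\eqref{eq:low}, and \eqref{eq:high},
\begin{equation}
|\Delta(f_{a,b})|\le\frac{C_A}n+\frac{C(a+b)}{A\sqrt n}.
\end{equation}
By dominated convergence, this also holds when $a$ or $b$ is zero. Letting first
$n$ and then $A$ tend to infinity, we conclude that, for every fixed
$\lambda>0$,
\begin{equation}\label{eq:key}
\lim_{n\to\infty}\ \sup_{\theta,\,\tau}\ \sup_{a,b\in[0,\lambda]}
\sqrt n\,|\Delta(f_{a,b})|=0.
\end{equation}
Apply \eqref{eq:tilt} to $h(y)=\Prob[\log U\le y]=\min\{1,e^y\}$. For
$0\le\tau\le1$, we have $h(y)e^{-\tau y}=f_{\tau,1-\tau}(y)$, so Part~2 follows
from \eqref{eq:mainterm} and \eqref{eq:key}.

\subsection{Proof of Parts 1 and 3}
Let $0\le a\le\zeta_0\le\lambda$. Pointwise,
$0\le f_{a,\lambda}-f_{a,\infty}\le f_{\lambda,\lambda}$. Consequently,
\begin{align}
|\Delta(f_{a,\infty})|
&\le|\Delta(f_{a,\lambda})|+\E[f_{\lambda,\lambda}(S)]+\int f_{\lambda,\lambda}|g|
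\nonumber\\
&\le|\Delta(f_{a,\lambda})|+|\Delta(f_{\lambda,\lambda})|+\frac C{\lambda\sqrt n}
\label{eq:sandwich}
\end{align}
where we used \eqref{eq:gsup} and $\int f_{\lambda,\lambda}=2/\lambda$. Let $n$
tend to infinity, using \eqref{eq:key}, and then let $\lambda$ tend to infinity.
In view of \eqref{eq:mainterm}, this shows that
\begin{equation}\label{eq:onesided}
\E[f_{a,\infty}(S)]=\Psi(a)+\frac{K(a)}{\sqrt n}+o\Bigl(\frac1{\sqrt n}\Bigr)
\end{equation}
uniformly in $\theta$, $\tau$, and $a\in[0,\zeta_0]$. Part~1 is \eqref{eq:tilt}
with $h(y)=\ind\{y\ge0\}$, combined with \eqref{eq:onesided} for $a=\tau$.

For Part~3, write $\min\{1,e^y\}=e^y+\ind\{y\ge0\}-e^y\,\ind\{y\ge0\}$ and take
$y=\sum_\ell Z_\ell-\gamma$. The first term has expectation
$e^{n\psi(1)-\gamma}$. The other two are given by \eqref{eq:tilt} and
\eqref{eq:onesided} with $a=\tau$ and $a=\tau-1$, respectively. This completes
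the proof.\hfill\IEEEQEDclosed

\end{document}
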